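\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sphere}{\mathbb{S}_{d-1}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\dint}{\,\mathrm{d}}

\title{Comparison of hit-and-run, slice sampler and\\
random walk Metropolis by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rudolf and Ullrich proved that, in the covariance ordering, the lazy random walk
Metropolis algorithm is dominated by a hybrid slice sampler based on hit-and-run,
which is in turn dominated by both hit-and-run and the simple slice sampler.
We give a short proof of this theorem. Each of the four algorithms keeps some
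information about the current state and resamples the state given that
information. On a suitable probability space the four pieces of information are
nested, so all three inequalities follow from the tower property of conditional
expectation.
\end{abstract}

\section{Introduction}

Consider the problem of sampling from a distribution $\pi$ on $\R^d$ whose density
is known only up to a constant. That is, we are given a measurable set
$K\subseteq\R^d$ and a function $\rho\colon K\to(0,\infty)$ with
$c:=\int_K\rho(x)\dint x\in(0,\infty)$, and
\[
 \pi(\mathrm{d}x)=c^{-1}\rho(x)\dint x .
\]
Hit-and-run \cite{Sm84}, slice sampling \cite{Ne03} and the random walk Metropolis
algorithm all produce Markov chains with stationary distribution $\pi$, and one
would like to know which of them makes the most progress in a step.

Peskun \cite{Pe73} and Tierney \cite{Ti98} compared reversible chains through their
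transition probabilities off the diagonal. The weaker \emph{covariance ordering},
see \cite{Mi01}, compares their quadratic forms. Rudolf and Ullrich \cite{RU18}
showed that the samplers above form two hierarchies in this ordering. Their proof
rests on a lemma about operators on an extended state space, proved by means of an
operator square root. The lemma is applied three times. Each time, the two chains
are written as mixtures of ``inner'' kernels, for which reversibility, positivity
and an absorption identity are checked. The Metropolis kernel is brought into this
form by a computation in polar coordinates.

The shortest route available so far, to our knowledge, replaces that lemma by a
decomposition of Dirichlet forms. See Andrieu, Lee and Vihola \cite{ALV18},
Qin, Ju and Wang \cite{QJW}, Power, Rudolf, Sprungk and Wang \cite{PRSW}, and the
general framework of Qin \cite{Qi25}. These works also give reverse inequalities,
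which we do not consider. For the present theorem they remove the square root, but
their hypotheses still concern inner kernels. So each comparison needs its own
decomposition and its own verification of reversibility and positivity.

The proof in this note has no inner kernels. It uses one probability space and one
inequality, namely that conditional expectation does not increase the $L_2$-norm.
Reversibility and positivity of the four chains are by-products.

\subsection*{The algorithms}

From the current state $x$, draw a level $t$ uniformly from $(0,\rho(x))$ and a
proposal $x+z$, where $z$ has a rotationally invariant density. Call the set
$\{\rho>t\}$ the \emph{slice}. The points $x$ and $x+z$ span a line whose direction
is uniformly distributed. The four algorithms differ only in what they remember
before they resample the state.
\begin{center}
\begin{tabular}{lll}
\hline
algorithm & remembers & resamples\\
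\hline
lazy Metropolis $M$ & level and pair & uniformly on pair $\cap$ slice\\
hybrid slice sampler $U$ & level and line & uniformly on line $\cap$ slice\\
hit-and-run $H$ & line & according to $\rho$ on the line\\
simple slice sampler $S$ & level & uniformly on the slice\\
\hline
\end{tabular}
\end{center}
Here the pair is $\{x,x+z\}$, with no record of which point is the current one.
The first row is the key. If the proposal lies in the slice, then a uniform choice
between the two points moves with probability $1/2$, and this is precisely the
laziness of $M$.

\subsection*{Main result}

A pair determines its line, and a chain that remembers less is more efficient.
The table therefore gives
\[
 M\le U\le H \qquad\text{and}\qquad M\le U\le S,
\]
which is the theorem of \cite{RU18}, restated as Theorem~\ref{thm:main} below.

The separate ingredients have precedents. The principle that remembering less is
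better goes back to Liu, Wong and Kong \cite{LWK94}. Andersen and Diaconis
\cite{AD07} identified hit-and-run with data augmentation. The reading of the
Metropolis acceptance step as a slice condition is in \cite{Hi98,RU13} and is also
used in \cite{RU18}. On finite state spaces, Caputo, Chen, Gu and Polyanskiy
\cite[Section~2]{CCGP} write any lazy reversible chain as uniform resampling from a
random set of at most two points. Our contribution is to treat the lazy Metropolis
algorithm as an exact resampling step of this kind, with an auxiliary variable that
determines those of the other three algorithms.

\subsection*{Outline}

Section~\ref{sec:prel} defines the ordering and the algorithms.
Section~\ref{sec:aux} contains the one lemma we need, and Section~\ref{sec:main}
proves the theorem. Section~\ref{sec:rem} discusses its hypotheses.

\section{Preliminaries}\label{sec:prel}

We put $\rho=0$ outside $K$ and work with Borel versions of all functions. For $t>0$ let
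$K(t)=\{x\in\R^d\mid\rho(x)>t\}$. The unit sphere of $\R^d$ is denoted by $\sphere$.

\subsection{The ordering}

A transition kernel $P$ with stationary distribution $\pi$ acts on $L_2(\pi)$ by
$Pf(x)=\int f(y)\,P(x,\mathrm{d}y)$. With $\scalar{f}{g}_\pi=\int fg\dint\pi$, we
follow the convention of \cite{RU18} and write
\[
 P_1\le P_2 \quad:\Longleftrightarrow\quad
 \scalar{P_1f}{f}_\pi\ge\scalar{P_2f}{f}_\pi\ \text{ for all } f\in L_2(\pi).
\]
Thus the larger operator is the more efficient one. For reversible chains,
$P_1\le P_2$ implies that $P_2$ has at least as large a spectral gap as $P_1$ and no
larger asymptotic variances, see \cite{Mi01,RU18}.

\subsection{The algorithms}

Each of the following describes one transition from $x\in K$ to $y$. Lines carry
their one-dimensional Lebesgue measure. We fix a probability density $q$ on $\R^d$
such that $q(z)$ depends only on $|z|$.

\begin{algorithm}[Hit-and-run, $H$]\label{alg:H}
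Draw $\theta$ uniformly from $\sphere$. Draw $y$ from the line $x+\R\theta$ with
density proportional to $\rho$.
\end{algorithm}

\begin{algorithm}[Simple slice sampler, $S$]\label{alg:S}
Draw $t$ uniformly from $(0,\rho(x))$. Draw $y$ uniformly from $K(t)$.
\end{algorithm}

\begin{algorithm}[Hybrid slice sampler based on hit-and-run, $U$]\label{alg:U}
Draw $t$ uniformly from $(0,\rho(x))$ and, independently, $\theta$ uniformly from
$\sphere$. Draw $y$ uniformly from $(x+\R\theta)\cap K(t)$.
\end{algorithm}

\begin{algorithm}[Lazy random walk Metropolis, $M$]\label{alg:M}
Draw $z$ with density $q$. Set $y=x+z$ with probability
$\frac12\min\{1,\rho(x+z)/\rho(x)\}$, and $y=x$ otherwise.
\end{algorithm}

The normalizing constants implicit in Algorithms~\ref{alg:H}--\ref{alg:U} appear in
Section~\ref{sec:main} as marginal densities. They are therefore almost surely
positive and finite when $x$ has distribution $\pi$, and conventions on the
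exceptional set do not affect the operators.

\section{Auxiliary variable Markov chains}\label{sec:aux}

Let $X\sim\pi$ and let $A$ be a random vector on the same probability space. Denote by
$P_A$ the Markov operator of the following transition from $x$ to $y$, known as data
augmentation.
\begin{enumerate}
\item Draw $a$ from the conditional distribution of $A$ given $X=x$.
\item Draw $y$ from the conditional distribution of $X$ given $A=a$.
\end{enumerate}
The next lemma is the classical observation of \cite{LWK94}.

\begin{lemma}\label{lem}
If $A'$ is a measurable function of $A$, then $P_A\le P_{A'}$.
\end{lemma}

\begin{proof}
Let $f\in L_2(\pi)$ and $F_A=\E[f(X)\mid A]$. By definition
$P_Af(X)=\E[F_A\mid X]$, so
\begin{equation}\label{eq:form}
 \scalar{P_Af}{f}_\pi=\E\bigl[F_A\,f(X)\bigr]=\E\bigl[F_A^2\bigr].
\end{equation}
The same holds for $A'$. The tower property gives $F_{A'}=\E[F_A\mid A']$, and hence
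$\E[F_{A'}^2]\le\E[F_A^2]$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}[Rudolf and Ullrich \cite{RU18}]\label{thm:main}
For every $\rho$ and every rotationally invariant $q$ as above,
\[
 M\le U\le H \qquad\text{and}\qquad M\le U\le S .
\]
\end{theorem}

For the proof, let $(X,T)$, $Z$ and $B$ be independent, where
\begin{itemize}
\item $(X,T)$ is uniform on $G=\{(x,t)\mid 0<t<\rho(x)\}$, a set of volume $c$;
\item $Z$ has density $q$;
\item $B$ is uniform on $\{0,1\}$.
\end{itemize}
Then $X\sim\pi$, and given $X=x$ the level $T$ is uniform on $(0,\rho(x))$. Put
\[
 \Theta=Z/|Z|,\qquad V=X-(X\cdot\Theta)\,\Theta,\qquad W=X-BZ .
\]
By rotational invariance, $\Theta$ is uniform on $\sphere$. The variables
$(\Theta,V)$ describe the line $V+\R\Theta=X+\R\Theta$. The variables $(Z,W)$ describe
the pair $\{W,W+Z\}$, and the coin $B$ says which of its two points is $X$. We show that
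\begin{equation}\label{eq:four}
 M=P_{(T,Z,W)},\qquad U=P_{(T,\Theta,V)},\qquad H=P_{(\Theta,V)},\qquad S=P_T .
\end{equation}

\subsection{Hit-and-run vs.\ hybrid slice sampler}

Given $\Theta=\theta$, the point $(X,T)$ is still uniform on $G$. In the orthogonal
coordinates $x=v+r\theta$, with $v\perp\theta$ and $r\in\R$, its density is
\[
 (v,r,t)\mapsto c^{-1}\,\ind\{0<t<\rho(v+r\theta)\}.
\]
Fixing $v$ and $t$ shows that, given $(T,\Theta,V)$, the point $X$ is uniform on
$(V+\R\Theta)\cap K(T)$. Integrating out $t$ and fixing $v$ shows that, given
$(\Theta,V)$, it has density proportional to $\rho$ on $V+\R\Theta$.

Given $X=x$, the variables $T$ and $\Theta$ are distributed as in
Algorithms~\ref{alg:H} and~\ref{alg:U}, and $V+\R\Theta=x+\R\Theta$. Hence
$U=P_{(T,\Theta,V)}$ and $H=P_{(\Theta,V)}$, and Lemma~\ref{lem} gives $U\le H$.

\subsection{Simple vs.\ hybrid slice sampler}

Since $(X,T)$ is uniform on $G$, the point $X$ is uniform on $K(T)$ given $T$.
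Hence $S=P_T$, and Lemma~\ref{lem} gives $U\le S$.

\subsection{Hybrid slice sampler vs.\ Metropolis}\label{sec:M}

For fixed $z$ and $b$, the substitution $x=w+bz$ is a translation. So $(T,Z,W,B)$ has
the density
\[
 (t,z,w,b)\mapsto(2c)^{-1}\,q(z)\,\ind\{0<t<\rho(w+bz)\},
\]
with respect to Lebesgue measure in $(t,z,w)$ and counting measure in $b$. Fixing
$(t,z,w)$ shows that, given $(T,Z,W)$, the point $X=W+BZ$ is uniform on
$\{W,W+Z\}\cap K(T)$.

Now consider a transition of $P_{(T,Z,W)}$ from $X=x$. The pair is $\{x,x+Z'\}$, where
$Z'=(1-2B)Z$ is independent of $T$ and has density $q$, because $q$ is even.
The point $x$ lies in $K(T)$. Given $Z'=z$, the point $x+z$ lies in $K(T)$ with
probability $\min\{1,\rho(x+z)/\rho(x)\}$, and in that case it is chosen with
probability $1/2$. Otherwise the chain stays at $x$. This is Algorithm~\ref{alg:M},
so $M=P_{(T,Z,W)}$.

Finally, $X-W$ is parallel to $\Theta$, so $V=W-(W\cdot\Theta)\,\Theta$. Thus
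$(T,\Theta,V)$ is a function of $(T,Z,W)$, and Lemma~\ref{lem} gives $M\le U$.
This proves Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:rem}

We close with three comments on the scope of the argument.

First, in \cite{RU18} the set $K$ is open and $\rho$ is bounded and almost everywhere
continuous. None of this was needed here. Moreover, rotational invariance was used
only to make $Z$ symmetric and $\Theta$ uniform. The proof works for any symmetric
distribution of $Z$ with no atom at $0$, provided that $H$ and $U$ draw their
directions from the distribution of $Z/|Z|$. In Section~\ref{sec:M} one then replaces
$q(z)\dint z$ by the distribution of $Z$. This covers, for example, random scan
coordinate updates.

Second, the square in \eqref{eq:form} may be replaced by any convex function $\Phi$
that is bounded below. By Jensen's inequality, $\E\,\Phi(F_A)$ can only decrease when
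we pass in \eqref{eq:four} from $M$ to $U$, and from $U$ to $H$ or $S$. For $f\ge0$
and $\Phi(u)=u\log u$, this orders the half-step entropy contractions, in the sense of
\cite{CCGP}, of these four representations.

Third, the factor $1/2$ in Algorithm~\ref{alg:M} cannot be increased in general.
Let $M_\beta$ be the chain with factor $\beta\in(1/2,1]$ instead. Take $d=1$ and
$\rho=1$ on $K=(0,N)$ with $N$ even. Let $q$ be uniform on
$\{z\mid 1-1/N<|z|<1+1/N\}$, and let $f(x)=(-1)^{\lfloor x\rfloor}$. Then $U$ samples
exactly from $\pi$, so $Uf=0$. In stationarity we have
$\lfloor X+Z\rfloor=\lfloor X\rfloor+\operatorname{sign}Z$ except with probability at
most $1/N$, and the right-hand side belongs to $\{0,\dots,N-1\}$ except with
probability $1/N$. A step of $M_\beta$ therefore changes the sign of $f$ with
probability at least $\beta(1-2/N)$. For large $N$ it follows that
\[
 \scalar{M_\beta f}{f}_\pi\le1-2\beta(1-2/N)<0=\scalar{Uf}{f}_\pi ,
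\]
so $M_\beta\le U$ fails.

\end{document}
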